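\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\M}{\overline{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\Br}{\mathrm{Br}}

\begin{document}

\title{Rational curves and the Artin--Mumford invariant of Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Double symmetric determinantal loci of rank four have smooth Fano linear
sections with non-trivial Brauer group, all of index one. We study what
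obstructs such examples in higher index. We extend bend and break to all
syzygies of the monoid of rational curves. It follows that rational curves have
unique factorization, and that the Brauer group vanishes, on every rationally
connected manifold whose rational curves of low degree are free in codimension
one. This applies in particular to Fano manifolds with nef tangent bundle.
\end{abstract}
\maketitle

\section{{\bf Introduction}}

All varieties below are complex, and $X$ always denotes a connected projective
manifold of dimension $n$. If $X$ is Fano, its \emph{pseudoindex} $\iota$ is the
least anticanonical degree of a rational curve on $X$.

Let $\textsc{T}_4$ be the double cover of the locus of quadrics of rank at most
four in $\mP^{m-1}$, where $m\geq 5$. Hosono and Takagi \cite{HT} showed that it
is a singular Fano variety of dimension $4m-7$ and index $2m$. Ottem and Rennemo
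\cite{OR} then proved that its general linear section of codimension $2m-1$ is a
Fano manifold with $H^3=\mZ/2$. These were the first Fano manifolds on which the
Artin--Mumford invariant $\Br(X)\simeq H^3(X,\mZ)_{\mathrm{tors}}$ \cite{AM} is
non-zero. They have index one. Every section of larger index meets the singular
locus of $\textsc{T}_4$, and the Artin--Mumford double solid, of index two, is
singular as well. This suggests the following question: \emph{is the Brauer group
of a Fano manifold trivial as soon as $\iota\geq2$?}

We prove this vanishing under a general position hypothesis on rational curves.
By a \emph{family} we mean an irreducible component $R$ of the space of
non-constant genus zero stable maps with smooth domain, and we write
$\overline R$ for its closure in the Kontsevich space. A stable map $f$ is
\emph{free} if $f^*T_X$ is nef on every component of the domain.

\begin{defn}\label{def:F}
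We say that $X$ is \emph{free in codimension one} if the non-free maps have
codimension at least two in $\overline R$ for every family $R$ whose class
$\beta$ satisfies $-K_X\cdot\beta\leq n+2$ and is a sum of two or more classes
of rational curves.
\end{defn}

\begin{thm}\label{thm:main}
Let $X$ be rationally connected and free in codimension one, of Picard number
$\rho$. Then there are numerically independent rational curves $l_1,\dots,l_s$
on $X$ with the following properties\,$:$
\begin{itemize}
\item every effective $1$-cycle with rational components can be deformed,
through such cycles, to exactly one cycle $a_1l_1+\dots+a_sl_s$ with
$a_i\geq0$ {\rm(Theorem~\ref{thm:free}, Proposition~\ref{prop:num})},
\item $s=\rho$, and $l_1,\dots,l_\rho$ is a basis of $H_2(X,\mZ)$
{\rm(Subsection~\ref{sub:proof})},
\item $H^3(X,\mZ)$ is torsion free and $\Br(X)=0$
{\rm(Subsection~\ref{sub:proof})}.
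\end{itemize}
\end{thm}

The second and third assertions use the recent theorem of Hu and Wu \cite{HW}
that rational curves generate $H_2(X,\mZ)$. The first does not.

The hypothesis is empty for Fano manifolds with $\iota>\frac n2+1$. It also holds
for Fano manifolds with nef tangent bundle and, more generally, for convex
manifolds. Rationally connected manifolds of these two kinds are expected to be
homogeneous \cite{CP,Pa}, and we obtain several of the consequences of this
expectation.

\begin{cor}\label{cor:convex}
Let $X$ be a convex rationally connected manifold, for instance a Fano manifold
with nef tangent bundle. Then $\Br(X)=0$, and for each $\beta\in H_2(X,\mZ)$ the
space $\M_{0,0}(X,\beta)$ is irreducible or empty. If $\rho=1$, then $X$ is
covered by rational curves of degree one with respect to the ample generator of
its Picard group.
\end{cor}

For homogeneous spaces the irreducibility is due to Thomsen \cite{Th} and to Kim
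and Pandharipande \cite{KP}. For Fano manifolds with nef tangent bundle, the cone
of curves was already known to be simplicial (see \cite{MOSWW}).

Our main tool holds on every projective manifold. Let $\Lambda$ be the monoid of
deformation classes of effective $1$-cycles with rational components, and let
$\Lambda_x$ be the monoid of deformation classes of free stable maps through a
point $x$ (see Section~\ref{sec:monoid}).

\begin{thm}\label{thm:BB}
For every projective manifold $X$ and every $x\in X$, the natural map
\[
\mathrm{Tor}_k^{\mQ[\Lambda_x]}(\mQ,\mQ)\longrightarrow
\mathrm{Tor}_k^{\mQ[\Lambda]}(\mQ,\mQ)
\]
vanishes in anticanonical degrees greater than $n+k$.
\end{thm}

For $k=1$ this is Mori's bend and break \cite{Mo}. The bound is attained on
products of $k$ projective spaces. It has the same shape as the generalized Mukai
inequality $\rho\iota\leq n+\rho$, which was studied by Wi\'sniewski \cite{Wi}
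and recently proved in \cite{OAI}; we do not use that inequality.

The proof of Theorem~\ref{thm:main} goes as follows. Torsion in $H_2(X,\mZ)$
forces a relation in $\Lambda$. A minimal relation gives a class in
$\mathrm{Tor}_2$ all of whose powers are non-zero, as in Tate's resolution
\cite{Ta}. If the relation holds among free curves, then high powers contradict
Theorem~\ref{thm:BB}.

We do not settle the question above in full. A count of splitting types predicts
that non-free curves of small anticanonical degree $e$ occur in codimension
$e-1$, so Definition~\ref{def:F} describes the expected behaviour when
$\iota\geq3$. This count is not a proof, and it does not cover $\iota=2$. We also
do not decide whether the Brauer group of a Fano manifold can have odd torsion.

Two further ideas are borrowed. The use of vanishing theorems and weights to
control dual complexes follows Payne \cite{Pay} and Koll\'ar and Xu \cite{KX}.
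Gluing components of spaces of free curves is a standard device in the work of
Lehmann and Tanimoto \cite{LT}.

Theorem~\ref{thm:BB} is proved in Section~\ref{sec:BB}, and unique factorization
in Section~\ref{sec:UF}. Section~\ref{sec:Br} draws the conclusions and returns
to $\textsc{T}_4$.

\vspace{0.3cm}
\noindent\textbf{Notation: }We fix an embedding $X\subset\mP^N$, and $\deg$
refers to it. We put $e(\beta)=-K_X\cdot\beta$. We write $\M_m$ for the stack of
non-constant $m$-pointed genus zero stable maps to $X$, of all classes.
Topological terms refer to coarse spaces.

\section{{\bf Monoids of rational curves}}\label{sec:monoid}

\subsection{Free maps}
Let $\M_m^{\fr}\subset\M_m$ be the open substack of free maps. For such a map we
have $H^1(f^*T_X(-p))=0$ at every smooth point $p$ of the domain. We use the
following standard facts \cite{FP}, \cite[II.3]{Ko}.
\begin{itemize}
\item $\M_m^{\fr}$ is smooth, of dimension $e(\beta)+n+m-3$ in class $\beta$.
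\item The domain, together with any one evaluation map, defines a smooth
morphism from $\M_m^{\fr}$ to the product of the stack of prestable curves with
$X$. Hence the boundary has normal crossings and each of its strata is smooth
over $X$.
\item A non-constant free map has $e\geq2$.
\end{itemize}

\subsection{The monoids $\Lambda$ and $\Lambda_x$}
Let $\sC$ be the subset of the Chow variety of $X$ consisting of the effective
$1$-cycles all of whose components are rational, including the zero cycle. In each
degree it is a finite union of images of products of Kontsevich spaces, so it is
compact.

\begin{defn}
We set $\Lambda:=\pi_0(\sC)$, which is a commutative monoid under addition of
cycles. We write $\sC_u$ for the component $u\in\Lambda$, and $[z]$ for the class
of a cycle or stable map $z$.
\end{defn}

\begin{defn}
For $x\in X$, let $\Lambda_x$ consist of $0$ and the connected components of the
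fiber of $\ev\colon\M_1^{\fr}\to X$ over $x$. The sum of two maps is formed by
attaching them, at their marked points, to a contracted $\mP^1$ which carries the
new marked point.
\end{defn}

This sum is commutative, and it is associative because $\M_{0,4}$ is connected.
Taking cycles gives a homomorphism $\Lambda_x\to\Lambda$. In both monoids each
degree contains finitely many elements, and only $0$ has degree zero.

\subsection{Bar complexes}
Let $\Gamma$ be one of these monoids. Let $B_k(\Gamma)$ be the $\mQ$-vector space
with basis the words $[u_1|\cdots|u_k]$, $u_i\in\Gamma\setminus\{0\}$, and put
\[
\partial[u_1|\cdots|u_k]=\sum_{i=1}^{k-1}(-1)^i\,[u_1|\cdots|u_i+u_{i+1}|\cdots|u_k].
\]
This complex computes $\mathrm{Tor}^{\mQ[\Gamma]}(\mQ,\mQ)$. Since $\Gamma$ is
commutative, the signed shuffle product makes it a differential graded algebra.

\begin{defn}
A \emph{splitting invariant} is a symmetric function
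$\lambda\colon(\Lambda\setminus\{0\})^2\to\mQ$ such that
$\lambda(u+v,w)=\lambda(u,v+w)$ for all non-zero $u,v,w$. We regard it as a
linear form on $B_2(\Lambda)$.
\end{defn}

\begin{lem}\label{lem:power}
Let $\lambda$ be a splitting invariant, and let $r\in B_2(\Lambda)$ satisfy
$\lambda(r)\neq0$. Then no shuffle power $r^j$ is a boundary.
\end{lem}

\begin{proof}
Define $\lambda^j[u_1|\cdots|u_{2j}]=\prod_{s=1}^j\lambda(u_{2s-1},u_{2s})$. This
form vanishes on boundaries, since the terms $i=2s-1$ and $i=2s$ of $\partial$
cancel each other.

Now evaluate $\lambda^j$ on the shuffle product of $j$ words of length two.
Suppose that a shuffle fills some pair of positions $(2s-1,2s)$ from two
different words. Transposing the first such pair gives a shuffle with the
opposite sign and, by symmetry of $\lambda$, the same value. The remaining
shuffles permute the $j$ words as blocks and have sign $+1$. Therefore
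$\lambda^j(r^j)=j!\,\lambda(r)^j\neq0$.
\end{proof}

\section{{\bf Bend and break for higher syzygies}}\label{sec:BB}

\subsection{The chain boundary}
Let $\Delta_d\subset\M_2$ be the locus of maps having a node which separates the
two marked points, with degree $d$ on the side of the first one. We call
$\Delta=\sum_d\Delta_d$ the \emph{chain boundary}. It is the pull-back of the
corresponding divisor for maps to $\mP^N$, and by \cite{LP} its class is
\begin{equation}\label{eq:psi}
\Delta=\psi_1+\psi_2 .
\end{equation}
By stability, the separating nodes cut a map into pieces of positive degree. In
particular the node in the definition of $\Delta_d$ is unique. For
$d_1<\dots<d_{k-1}$, a point of $\Delta_{d_1}\cap\dots\cap\Delta_{d_{k-1}}$ is
cut by the corresponding nodes into $k$ pieces. Their classes in $\Lambda$ are
locally constant on this intersection, because gluing the pieces is a proper
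bijection onto it.

\begin{prop}\label{prop:van}
Let $Z$ be an irreducible closed subvariety of the coarse space of $\M_2$ whose
general point has smooth domain. Let $\nu\colon\widetilde Z\to Z$ be a projective
resolution such that $D=\nu^{-1}(\Delta)_{\mathrm{red}}$ has simple normal
crossings. Then
\[
H^i(\widetilde Z,\sO(-D))=0\qquad\text{for }i<\dim Z-2n .
\]
In particular, $Z\cap\Delta$ is non-empty if $\dim Z\geq2n+1$, and is connected
if $\dim Z\geq 2n+2$.
\end{prop}

\begin{proof}
Put $A=\nu^*\Delta$, an effective $\mQ$-divisor with support $D$, and let
$\ev\colon\widetilde Z\to X\times X$ be the evaluation map.

\noindent$\bullet$ {\bf $A$ is nef over $X\times X$.}
Consider a complete one-parameter family of maps in a fiber of the evaluation
map, and let $\sigma$ be one of its two marked sections. By (\ref{eq:psi}) it
suffices to show $\sigma^2\leq0$. Suppose that the component of the generic curve
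containing $\sigma$ is contracted. Then $-\sigma^2$ is the degree of a
$\psi$-class on some $\M_{0,m}$, which is nef. Otherwise, on a resolution of the
corresponding surface, the pull-back of $\sO_X(1)$ is nef, numerically non-zero
and orthogonal to $\sigma$. The Hodge index theorem then gives $\sigma^2\leq0$.

\noindent$\bullet$ {\bf $A$ is big over $X\times X$.}
Fix $x,y\in X$ and lifts $\hat x,\hat y\in\mC^{N+1}$. Let $f$ be a map of degree
$d$ over $(x,y)$ which is not in $\Delta$. Both marked points lie on one
component, and we choose a coordinate $t$ on it for which they are $0$ and
$\infty$. Multiply the vector of polynomials defining $f$ on this component by
$\prod(t-t_a)^{d_a}$, where a tree of degree $d_a$ is attached at $t_a$. We obtain
$p(t)=\sum_{i=0}^dp_it^i$, up to a scalar. It depends algebraically on $(f,t)$,
since this is the morphism from the graph space to the linear sigma model
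(\cite{Gi}, \cite[Lemma 2.6]{LLY}).

After rescaling $p$ and $t$ we have $p_0=\hat x$ and $p_d=\hat y$, and then $p$
is determined up to $\mu_d$. Thus the complement of $\Delta$ in the fiber over
$(x,y)$ has a morphism to the affine variety $\mC^{(N+1)(d-1)}/\mu_d$, which is
injective on the maps with smooth domain. Hence, on every component of a general
fiber of $\widetilde Z\to\ev(\widetilde Z)$, the functions with poles along $D$
define a generically finite map. So $A$ is big there.

For small rational $\epsilon>0$ we have $\lceil\epsilon A\rceil=D$. The relative
Kawamata--Viehweg theorem \cite[Theorem 1-2-3]{KMM} gives
$R^q\ev_*\sO(K_{\widetilde Z}+D)=0$ for $q>0$. Therefore
$H^q(\widetilde Z,\sO(K_{\widetilde Z}+D))=0$ for $q>2n$, and Serre duality gives
the vanishing. The last assertions are its cases $i=0$ and $i=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BB}}
The bar complexes split according to the total class $\beta\in H_2(X,\mZ)$ of a
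word. Fix $\beta\neq0$. We shall factor the map
$B_\bullet(\Lambda_x)_\beta\to B_\bullet(\Lambda)_\beta$ through a complex
$C_\bullet$ with $H_k(C_\bullet)=0$ for $k<e(\beta)-n$.

\smallskip
\noindent$\bullet$ {\bf The complex $C_\bullet$.}
Let $M^\circ$ be the smooth scheme of free two-pointed maps of class $\beta$
without automorphisms. The divisor $\Delta$ has simple normal crossings on
$M^\circ$. Choose a projective resolution $\widetilde M$ of the closure of
$M^\circ$ in the coarse space, which is an isomorphism over $M^\circ$ and on
which the reduced preimage $D$ of $\Delta$ has simple normal crossings. Every
component of $\widetilde M$ has dimension $e(\beta)+n-1$.

For each irreducible component $E$ of $D$, choose $d(E)$ such that $E$ maps into
$\Delta_{d(E)}$. Order the components so that $d(E)$ is non-decreasing. Let $C_k$
have as a basis the connected components $W$ of the intersections
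$E_1\cap\dots\cap E_{k-1}$ with $E_1<\dots<E_{k-1}$; for $k=1$ these are the
components of $\widetilde M$. Put $\partial W=\sum_i(-1)^iW_i$, where $W_i$ is the
stratum containing $W$ obtained by omitting $E_i$.

By \cite{De}, $H_k(C_\bullet)$ is dual to the weight zero part of
$H_c^{k-1}(\widetilde M\setminus D,\mQ)$. This part has type $(0,0)$, so it
injects into
\[
\mathrm{Gr}_F^0H_c^{k-1}(\widetilde M\setminus D,\mC)=H^{k-1}(\widetilde M,\sO(-D)).
\]
By Proposition~\ref{prop:van}, the last group vanishes if $k-1<e(\beta)-n-1$.

\smallskip
\noindent$\bullet$ {\bf The map $C_\bullet\to B_\bullet(\Lambda)$.}
If $d(E_1)<\dots<d(E_{k-1})$, we send $W$ to the word formed by the classes of the
$k$ pieces. Otherwise we send $W$ to zero. This is a chain map. In the first
case, omitting $E_i$ joins the $i$-th and $(i+1)$-st pieces. In the second case,
say $d(E_i)=d(E_{i+1})$, the strata $W_i$ and $W_{i+1}$ have the same image, and
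all other terms of $\partial W$ are sent to zero.

\smallskip
\noindent$\bullet$ {\bf The map $B_\bullet(\Lambda_x)_\beta\to C_\bullet$.}
Given a word $[u_1|\cdots|u_k]$, choose free maps $g_i$ representing $u_i$. Take a
chain of $k$ copies of $\mP^1$, all contracted to $x$, with a marked point at
each end, and attach $g_i$ to the $i$-th copy. This is a free stable map with
$k-1$ separating nodes. It lies in a connected component of an intersection
\[
\Delta_{d_1}\cap\dots\cap\Delta_{d_{k-1}}\cap\M_2^{\fr},
\]
and this component depends only on the word.

The component is smooth. Its general point is a chain of $k$ non-constant maps
from $\mP^1$, each with two general special points, and so has no automorphisms.
The closure of its intersection with $M^\circ$ is thus a basis element of $C_k$,
which we take as the image of the word.

The $i$-th and $(i+1)$-st contracted copies together form a point of $\M_{0,4}$.
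Moving it to the boundary point at which $g_i$ and $g_{i+1}$ lie on a common side
component, we reach the map associated with $[u_1|\cdots|u_i+u_{i+1}|\cdots|u_k]$.
The other separating nodes are preserved during this deformation. Hence we have a
chain map.

\smallskip
The composite of the two chain maps is induced by $\Lambda_x\to\Lambda$. This
proves the theorem.\hfill$\square$

\subsection{Splittings of a free curve}

\begin{prop}\label{prop:split}
Let $R$ be a family, and let $f,f'\in\overline R$ be free maps, each having exactly
two components. Let $(u,v)$ and $(u',v')$ be the classes of these components in
$\Lambda$. Then $\lambda(u,v)=\lambda(u',v')$ for every splitting invariant
$\lambda$.
\end{prop}

\begin{proof}
Let $G$ be the connected component of $\M_1^{\fr}$ lying over $\overline R$. Let
$A\subset G$ be the locus of maps whose domain consists of a contracted marked
component and two further components attached to it, of classes $u$ and $v$.
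Define $A'$ in the same way with $u',v'$. Both loci are non-empty and smooth over
$X$.

Choose a dense Zariski open set $U\subset X$ over which $G$, $A$ and $A'$ are
topological fiber bundles, and let $x\in U$. Since $G$ is irreducible,
$\pi_1(U,x)$ acts transitively on $\pi_0(G_x)$. The images of $\pi_0(A_x)$ and
$\pi_0(A'_x)$ are non-empty invariant subsets, so each is all of $\pi_0(G_x)$.
Hence there are lifts $a,b,a',b'\in\Lambda_x$ of $u,v,u',v'$ with $a+b=a'+b'$.

Then $r=[a|b]-[a'|b']$ is a cycle in $B_2(\Lambda_x)$, of anticanonical degree at
least $4$. For $j>n/2$, the cycle $r^j\in B_{2j}(\Lambda_x)$ has anticanonical
degree at least $4j>n+2j$. By Theorem~\ref{thm:BB} its image in
$B_{2j}(\Lambda)$ is a boundary. Lemma~\ref{lem:power} now gives
$\lambda(u,v)-\lambda(u',v')=0$.
\end{proof}

\section{{\bf Unique factorization of rational cycles}}\label{sec:UF}

An \emph{atom} is a non-zero element of $\Lambda$ which is not a sum of two
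non-zero elements. By induction on the degree, every element is a sum of atoms.

\begin{thm}\label{thm:free}
If $X$ is free in codimension one, then $\Lambda$ is the free commutative monoid
on its atoms.
\end{thm}

\subsection{A minimal relation}
Suppose that the theorem fails. Let $\beta\in\Lambda$ have the least degree among
the elements with two different factorizations into atoms. It is not an atom. An
element $u$ of smaller degree has a unique factorization $\varphi(u)$, which we
regard as a formal sum of atoms.

If $z=\sum m_iC_i\in\sC_\beta$ is not an integral curve, we put
$\varphi(z)=\sum m_i\varphi([C_i])$. For a factorization $\phi$ of $\beta$, the set
of such cycles with $\varphi(z)=\phi$ is
\begin{equation}\label{eq:Cphi}
\sC(\phi)=\bigcup\ (\sC_u+\sC_v),
\end{equation}
where the union runs over the non-zero $u,v$ with $u+v=\beta$ and
$\varphi(u)+\varphi(v)=\phi$. The sets $\sC(\phi)$ are therefore closed,
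non-empty and pairwise disjoint. In particular, for a family $R$ of class $\beta$,
the function $\varphi$ is locally constant on the locus
$\partial R:=\overline R\setminus R$ of maps with reducible domain.

\begin{lem}\label{lem:assign}
One can assign a factorization $\varphi(R)$ to each family $R$ of class $\beta$
so that
\begin{enumerate}
\item $\varphi$ is constant on $\partial R$, with value $\varphi(R)$, and
\item $\varphi(R)=\varphi(R')$ whenever $R\cap R'\neq\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Near a point $f$, the scheme $\mathrm{Hom}(\mP^1,X)$ is cut out by $h^1(f^*T_X)$
equations in a smooth space of dimension $h^0(f^*T_X)$ \cite[II.1]{Ko}. The
difference of these two numbers is $e(\beta)+n$.

\smallskip
\noindent{\bf The case $e(\beta)\geq n+3$.}
The two-pointed maps over $\overline R$ form an irreducible variety of dimension
at least $e(\beta)+n-1\geq2n+2$. By Proposition~\ref{prop:van}, its intersection
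with $\Delta$ is non-empty and connected. This intersection maps onto
$\partial R$. Hence $\varphi$ takes a single value on $\partial R$, which we call
$\varphi(R)$.

By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, a germ cut out by
$b$ equations in a smooth germ of dimension $a$ is connected in dimension
$a-b-1$. Thus two families which meet are joined by a sequence of families in
which consecutive members meet, inside $\mathrm{Hom}(\mP^1,X)$, in dimension at
least $e(\beta)+n-1$. Such an intersection gives a subvariety of $\M_2$ of
dimension at least $e(\beta)+n-2\geq2n+1$, whose closure meets $\Delta$ by
Proposition~\ref{prop:van}. So consecutive members have a common boundary point,
and (2) follows.

\smallskip
\noindent{\bf The case $e(\beta)\leq n+2$.}
Definition~\ref{def:F} applies to all families of class $\beta$. Each of them is
generically free, hence has the expected dimension. Their union, with its natural
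structure, is thus a local complete intersection which is smooth in codimension
one. So it is normal. Distinct families are therefore disjoint, and (2) is
automatic. If $\partial R$ is empty, we choose $\varphi(R)$ arbitrarily.

The set $\partial R$ is the support of a Cartier divisor on $\overline R$. Hence
the general point of each of its components is free, and so has exactly two
components. For a factorization $\phi$ of $\beta$, put
\[
\lambda_\phi(u,v)=
\begin{cases}
1&\text{if }u+v=\beta\text{ and }\varphi(u)+\varphi(v)=\phi,\\
0&\text{otherwise.}
\end{cases}
\]
This is a splitting invariant, because factorization is unique in degrees below
$\deg\beta$. By Proposition~\ref{prop:split}, $\varphi$ has the same value on all
components of $\partial R$. This proves (1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}
First let $f\in R$ be a multiple cover of a curve $C$, with cycle $z=mC$. The
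covers of $C$ by $\mP^1$ of degree $m$ form an irreducible set, which lies in
some family $R'$. They degenerate to reducible covers with the same cycle. By
Lemma~\ref{lem:assign} we get $\varphi(z)=\varphi(R')=\varphi(R)$.

Now enlarge the closed set $\sC(\phi)$ of (\ref{eq:Cphi}) by the images of all
$\overline R$ with $\varphi(R)=\phi$. An integral curve is the cycle of exactly
one stable map. Together with Lemma~\ref{lem:assign} and the preceding paragraph,
this shows that the enlarged sets are still pairwise disjoint. They are finitely
many non-empty closed sets covering $\sC_\beta$, and there are at least two of
them. This contradicts the connectedness of $\sC_\beta$.\hfill$\square$

\section{{\bf Brauer groups}}\label{sec:Br}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}
Let $\Lambda^{\mathrm{gp}}$ be the group completion of $\Lambda$. The following
proposition is proved in Appendix~\ref{app}.

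\begin{prop}\label{prop:num}
If $X$ is rationally connected, then every numerically trivial element of
$\Lambda^{\mathrm{gp}}$ has finite order.
\end{prop}

By Theorem~\ref{thm:free}, $\Lambda^{\mathrm{gp}}$ is the free abelian group on the
atoms. By Proposition~\ref{prop:num} the atoms are numerically independent, and
hence finite in number. Each of them is the class of an integral rational curve
$l_i$. This proves the first assertion, and shows that
$\Lambda^{\mathrm{gp}}\to H_2(X,\mZ)$ is injective.

The theorem of Hu and Wu \cite{HW} states that, for a smooth projective
rationally connected variety, the classes of rational curves generate
$H_2(X,\mZ)$, including its torsion. Hence $H_2(X,\mZ)\simeq\mZ^s$. Since
$H^2(X,\sO_X)=0$, we obtain $s=\rho$ and
\[
\Br(X)\simeq H^3(X,\mZ)_{\mathrm{tors}}\simeq H_2(X,\mZ)_{\mathrm{tors}}=0.
\]
This completes the proof.\hfill$\square$

\subsection{Proof of Corollary \ref{cor:convex}}
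Convexity means that $H^1(f^*T_X)=0$ for all $f\colon\mP^1\to X$. Applying this to
double covers, we see that all maps are free. So Theorem~\ref{thm:main} applies,
and gives the assertions on $\Br(X)$ and on the case $\rho=1$.

Each connected component of $\M_1$ is smooth and proper over $X$. Since $X$ is
simply connected, its fibers are connected. Thus
$\Lambda_x\setminus\{0\}=\pi_0(\M_0)$ for every $x$, with an addition independent
of $x$. By cutting at nodes and degenerating multiple covers, the class of a stable
map in $\Lambda_x$ is the sum of the classes of the integral curves in its cycle.

We obtain an additive map $\sC\to\Lambda_x$ which is constant on the image of
every product of components of $\M_0$. In each degree these images are finitely
many closed sets covering $\sC$. So the map descends to $\Lambda$, and is inverse
to $\Lambda_x\to\Lambda$. Since $\Lambda$ injects into $H_2(X,\mZ)$, each smooth
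stack $\M_{0,0}(X,\beta)$ has at most one component.\hfill$\square$

\subsection{The double symmetric determinantal locus}
For Fano manifolds, Theorem~\ref{thm:main} has the following form.

\begin{cor}\label{cor:fano}
Let $X$ be a Fano manifold with $\Br(X)\neq0$. Then there is a family $R$, of
anticanonical degree between $2\iota$ and $n+2$, such that the non-free maps have
codimension at most one in $\overline R$. In particular $\iota\leq\frac n2+1$.
\end{cor}

Smoothness is essential here. The variety $\textsc{T}_4$ has dimension $n=4m-7$,
and every curve on it has anticanonical degree at least $2m=\frac{n+7}2$.
Nevertheless its smooth locus has $H^3=\mZ/2$ \cite{OR}.

The kind of relation excluded by Proposition~\ref{prop:split} is easy to see on
$\textsc{T}_4$. A general point is a quadric together with a ruling, and is
represented by the determinant of a $2\times2$ matrix of linear forms. Varying
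one row linearly gives a line $l$, and varying one column gives a line $l'$.
Varying the whole matrix as $P+tQ$ gives a conic. Multiply the second row of $Q$
by $\epsilon$ and let $\epsilon\to0$; then the conic breaks into two lines of the
first kind. Doing the same with the second column, it breaks into two lines of
the second kind. Thus $2l=2l'$ in the homology of the smooth locus.

On a projective manifold this cannot happen for free curves whose classes $l,l'$
are distinct atoms. Indeed, the function equal to $1$ at $(l,l)$ and to $0$
elsewhere would be a splitting invariant contradicting
Proposition~\ref{prop:split}.

\appendix
\section{{\bf Proof of Proposition \ref{prop:num}}}\label{app}

The argument is a version of that of Bloch and Srinivas \cite{BS}. It passes
through curves of positive genus, so we first assign classes in
$\Lambda^{\mathrm{gp}}$ to such curves. For this we attach rational curves as in
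Graber, Harris and Starr \cite{GHS} and degenerate the source, in the spirit of
Tian and Zong \cite{TZ} and of Koll\'ar and Tian \cite{KT}.

Let $X$ be rationally connected and let $B$ be a smooth projective curve of genus
$g$. A \emph{stable section} is a genus $g$ stable map to $X\times B$ of degree one
over $B$. It consists of a map $s_0\colon B\to X$ and some trees of rational
curves, which we call its tails. A \emph{tooth} is a free rational curve in $X$,
attached at a smooth point of the domain.

Let $s\colon C\to X\times B$ be a stable section, and let $P$ be a finite set of
smooth points of its main component. The obstructions to deforming $s$ along a
deformation of $B$, with the images of $P$ prescribed, lie in
$\mathrm{Ext}^2([s^*\Omega_{X\times B}\to\Omega_C],\sO_C(-P))$. By Serre duality
the dual of this space is
\[
O(s,P)=\mathrm{Ker}\big(H^0(s^*\Omega_{X\times B}\otimes\omega_C(P))\to
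H^0(\Omega_C\otimes\omega_C(P))\big).
\]
We call $s$ \emph{unobstructed} if $O(s,\emptyset)=0$.

\begin{lem}\label{lem:teeth}
Attaching a tooth away from $P$ replaces $O(s,P)$ by a subspace. After attaching
finitely many suitable teeth it becomes zero.
\end{lem}

\begin{proof}
Attach a tooth at $c$, with derivative $\xi\in T_X$ at the node. A section of the
new bundle vanishes on the tooth, since there the bundle is the dual of a nef
bundle twisted by $\sO(-1)$. Hence it is a section $\eta$ of
$s^*\Omega_{X\times B}\otimes\omega_C(P)$.

Let $uv=0$ be a local equation of the node, with $u$ a coordinate on $C$. Locally
$\eta=u\alpha\otimes du/u$ for a section $\alpha$ of the pulled back cotangent
bundle. The image of $\eta$ vanishes away from the new node if and only if
$\eta\in O(s,P)$. In that case the image of $u\alpha$ is
$\langle\alpha(c),\xi\rangle\,u\,dv$, and $u\,dv$ is a non-zero torsion
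differential. So the new space is
\[
\{\eta\in O(s,P)\mid\langle\eta(c),\xi\rangle=0\}.
\]

A non-zero $\eta\in O(s,P)$ has a non-zero component in $\Omega_X$. Indeed,
otherwise $\eta$ vanishes on the main component, which is isomorphic to $B$, and
then also on the rational tails. Through every point of $X$ there pass very free
curves in general directions \cite[IV.3.9]{Ko}. Hence a suitable tooth lowers the
dimension of $O(s,P)$.
\end{proof}

\begin{lem}\label{lem:Phi}
There is a locally constant function $\Phi$ on the space of stable sections, with
values in $\Lambda^{\mathrm{gp}}$, such that
\begin{equation}\label{eq:Phi}
\Phi(s)=\Phi(s_0)+[\text{\rm tails of }s].
\end{equation}
\end{lem}

\begin{proof}
Choose a projective family $\sB\to T$ of nodal curves over a smooth connected
curve, with fiber $B$ over $t_0$, whose fiber over $t_1$ has only rational
components. Let $\Sigma\to T$ be the relative space of stable sections. Let
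$\Sigma'\to T$ be the space of pairs consisting of a pointed stable section and a
point of $\M_1$, with the same marked image in $X$. Both are countable disjoint
unions of proper $T$-schemes. Hence there is a path $\gamma\colon[0,1]\to T$ from
$t_0$ to $t_1$ such that, over $(0,1)$, the curves are smooth and both
$\gamma^*\Sigma$ and $\gamma^*\Sigma'$ are topologically trivial.

Take a connected component of $\gamma^*\Sigma$ over $(0,1)$. Its limit points over
$1$ form a non-empty compact connected set. By uniqueness of stable reduction,
their domains have only rational components. So their cycles in $X$ lie in one
component of $\sC$. This defines a locally constant function $\Psi$ on
$\gamma^*\Sigma$ over $(0,1)$, with values in $\Lambda$. If a tree $h$ is attached
to $s$, then
\begin{equation}\label{eq:Psi}
\Psi(s\cup h)=\Psi(s)+[h].
\end{equation}
To see this, transport the pair $(s,h)$ in $\gamma^*\Sigma'$ and take a limit point
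over $1$.

At an unobstructed stable section $s$ over $t_0$, the moduli stack is smooth over
$T$. Hence exactly one component over $(0,1)$ accumulates at $s$, and $\Psi$
extends to a locally constant function on the unobstructed stable sections. A
tooth is free, so it follows any small deformation of its point of attachment.
Therefore (\ref{eq:Psi}) also holds when $s$ is unobstructed over $t_0$ and $h$ is
a tooth.

For an arbitrary $s$, use Lemma~\ref{lem:teeth} to choose teeth $h_i$ which make
it unobstructed, and put
\[
\Phi(s)=\Psi\Big(s\cup\bigcup h_i\Big)-\sum[h_i].
\]
Two systems of teeth give the same value. Indeed, after a small move they are
attached at distinct points, and each can be compared with their union. Since
teeth follow small deformations of $s$, the function $\Phi$ is locally constant.

Finally, let $P\subset B$ be the set of points at which the tails of $s$ are
attached. Choose the teeth so that, moreover, those on the main component kill
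$O(s_0,P)$. Then $s_0$ with its teeth deforms over $T$ with the images of $P$ in
$X$ fixed. The tails, with their own teeth, can be attached unchanged to this
deformation. Thus (\ref{eq:Phi}) follows from (\ref{eq:Psi}).
\end{proof}

\begin{lem}\label{lem:pencil}
Let $S\to B$ be a smooth projective surface with general fiber $\mP^1$, and let
$h\colon S\to X$ be a morphism. Let $\sigma\neq\sigma'$ be sections such that
$\sigma-\sigma'$ is linearly equivalent to a divisor $V$ supported in fibers. Then
\[
\Phi(h\circ\sigma)-\Phi(h\circ\sigma')=[h_*V].
\]
\end{lem}

\begin{proof}
Write $V=V^+-V^-$ with $V^\pm$ effective and without common components. The pencil
spanned by $\sigma+V^-$ and $\sigma'+V^+$ has no fixed component and has degree one
on the fibers. So its general member is a section. These sections form a connected
family, which has stable limits with cycles $\sigma+V^-$ and $\sigma'+V^+$. Now
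map them to $X\times B$ and apply Lemma~\ref{lem:Phi}.
\end{proof}

Let $p\colon B\to\mP^1$ be finite and let $f\colon\mP^1\to X$ be a rational curve.
On $\mP^1\times B$, the graph of $p$ is linearly equivalent to a constant section
plus $\deg p$ fibers. All constant maps $B\to X$ have the same value
$\Phi(\mathrm{const})$. Hence Lemma~\ref{lem:pencil} gives
\begin{equation}\label{eq:cover}
\Phi(f\circ p)-\Phi(\mathrm{const})=(\deg p)\,[f].
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:num}]
Since $X$ is rationally connected, there are a projective manifold $Y$, a
generically finite morphism $\pi\colon Y\to X$ of some degree $d>0$, and a rational
map $h\colon\mP^1\times Y\dashrightarrow X$ such that $h(0,y)$ is a fixed point
and $h(\infty,y)=\pi(y)$ for general $y$. Resolve $h$ by a smooth birational model
$Q\to\mP^1\times Y$, and let $q\colon Q\to Y\to X$ be the composite with $\pi$.

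The coordinate of $\mP^1$ has a divisor of the form
\[
\sigma_0-\sigma_\infty+\sum m_iV_i
\]
on $Q$. Here $\sigma_0$ and $\sigma_\infty$ are the strict transforms of
$0\times Y$ and $\infty\times Y$, and no $V_i$ dominates $Y$. We keep only the
indices $i$ for which $E_i=q(V_i)$ is a divisor. Over a dense open subset of
$E_i$, the fibers of $V_i\to E_i$ form a flat family of curves. Their components
are rational, since they lie in degenerations of $\mP^1$. Their images under
$h_*$ thus have a constant class $\tau_i\in\Lambda$.

Let $f\colon\mP^1\to X$ be a general member of a family of free curves. It avoids
any given subset of codimension two and is transversal to each $E_i$
\cite[II.3]{Ko}. Also $S=Q\times_X\mP^1$ is a smooth surface, ruled over the smooth
curve $B=Y\times_X\mP^1$, and $p\colon B\to\mP^1$ is finite of degree $d$. The
divisors $\sigma_0$ and $\sigma_\infty$ restrict to sections, on which $h$ is
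constant and equal to $f\circ p$, respectively. The divisor $V_i$ restricts to the
sum of $f\cdot E_i$ general fibers of $V_i\to E_i$.

We apply Lemma~\ref{lem:pencil} and (\ref{eq:cover}) to each component of $B$ and
add the results. This gives
\begin{equation}\label{eq:BS}
d\,[f]=\sum_i m_i\,(f\cdot E_i)\,\tau_i\qquad\text{in }\Lambda^{\mathrm{gp}}.
\end{equation}
Any rational curve deforms to a free curve after enough very free curves are
attached to it \cite[II.7]{Ko}. Hence the classes of free curves generate
$\Lambda^{\mathrm{gp}}$, and (\ref{eq:BS}) holds for all its elements. The right
hand side depends only on the numerical class. So every numerically trivial
element is killed by $d$.
\end{proof}

\end{document}
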